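\documentclass{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\As}{As}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}

\begin{document}

\begin{center}
{\bf\Large On third homologies of extended quandles}

\vskip 0.5pc
{\bf\Large via a mapping cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1pc
\begin{abstract}
\noindent
Nosaka proved that, for the universal covering of a connected quandle of type $t$, the Inoue-Kabaya chain map identifies the third quandle homology with a third group homology once $t$ is inverted. We give a short algebraic proof of this theorem. It compares the quandle complex with the bar resolution and takes the coinvariants of the mapping cone. The proof uses only textbook homological algebra, and it does not need the finite generation hypothesis of the original statement.
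\end{abstract}

\section{Introduction}

Quandles abstract the rule by which the arcs of a knot diagram are labeled at a crossing. Their homology was defined by Carter, Jelsovsky, Kamada, Langford and Saito \cite{CJKLS}, who turned quandle cocycles into invariants of links and knotted surfaces. Since group homology is much better understood, one would like to obtain quandle cocycles from group cocycles. Inoue and Kabaya \cite{IK} introduced a chain map which serves this purpose. Nosaka \cite{No2} rewrote it, for the quandle $Y=(G,\rho)$ attached to a group $G$ with an automorphism $\rho$ of finite order, as a map $\Phi_n$ into the $\rho$-coinvariants of the bar complex of $G$.

The main theorem of \cite{No2} concerns the universal covering $\X=(\Ker(\epsilon_X),\rho_a)$ of a connected quandle $X$ of type $t$ (see Example \ref{ext}). It states that this map, written $\widetilde{\Phi}_n$ in this case, gives an isomorphism
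\begin{equation}\label{intro}
(\widetilde{\Phi}_3)_*: H_3^Q(\X)\ \cong\ H_3^{\gr}(\Ker(\epsilon_X))_{\Z}\qquad \textrm{modulo $t$-torsion},
\end{equation}
provided that the third homology of the associated group $\As(X)$ is finitely generated.

We know of two earlier routes to \eqref{intro}, and both are topological. The original proof starts from an abstract isomorphism between the two sides, obtained in \cite{No3} from the second homotopy group of the rack space and from cyclic branched coverings of links. It then shows that $(\widetilde{\Phi}_3)_*$ is onto by means of Kabaya's triangulations of these coverings \cite{Kab}, and deduces injectivity from finite generation. More recently, Nosaka \cite[Theorem 4.4]{No5} proved a Hurewicz-type theorem for the Inoue-Kabaya map. Together with the vanishing of a second group homology, it implies \eqref{intro} without the finiteness hypothesis. Its proof uses a loop space model of the rack space \cite{No4}, a realization of the chain map by a continuous map, and localization of spaces.

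Here we prove \eqref{intro} directly from the definitions. Invert $t$ and put $\Gamma=\Z/t\ltimes G$. The quandle complex $C$ and the homogeneous bar resolution $E$ of $G$ consist of the same projective $\Gamma$-modules, with different differentials. The formula of Inoue and Kabaya comes from an equivariant chain map $S:C\to E$, which vanishes on coinvariants in degrees $\geq 2$. As $E$ is a resolution, the mapping cone of $S$ computes the quandle homology. Passing to coinvariants does not change the lowest homology of the cone, but it splits the cone into two summands. One summand gives the group homology, and the other is controlled by the quandle homology one degree lower. This proves injectivity and surjectivity at the same time.

Section \ref{results} fixes the definitions, states the theorems and records what is borrowed from earlier work. Section \ref{proofs} contains the proofs. The applications in \cite{No2} to Mochizuki's cocycles and to Dijkgraaf-Witten invariants are not revisited.

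\vskip 0.6pc
\noindent
{\bf Notation and convention.}
Groups act on the right. For a fixed integer $t\geq 1$ we put $R=\Z[1/t]$. A homomorphism of abelian groups is an {\it isomorphism modulo $t$-torsion} if it becomes bijective after tensoring with $R$. We write $H_n^{\gr}(G)$ for integral group homology. The standard facts about it which we use can be found in \cite[Chapters I--IV]{Bro}.

\section{Results}\label{results}

The theorems are stated in \S\ref{statements}, after the definitions in \S\ref{review} and \S\ref{IKmap}.

\subsection{Review of quandles and quandle homologies}\label{review}

A {\it quandle} is a nonempty set $X$ with an operation $\lhd$ such that $x\lhd x=x$ and each map $x\mapsto x\lhd y$ is an automorphism of $(X,\lhd)$. It is {\it of type $t$} if $t$ is the least positive integer for which the $t$-th powers of all these maps are the identity. The {\it associated group}
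\[ \As(X)=\langle\, e_x\ (x\in X)\mid e_{x\lhd y}=e_y^{-1}e_xe_y\ (x,y\in X)\,\rangle \]
acts on $X$ by $x\cdot e_y=x\lhd y$, and its relations give
\begin{equation}\label{conj}
e_{x\cdot g}=g^{-1}e_xg\qquad (x\in X,\ g\in\As(X)).
\end{equation}
We call $X$ {\it connected} when this action has a single orbit. Let $\epsilon_X:\As(X)\to\Z$ be the homomorphism with $\epsilon_X(e_x)=1$ for all $x$.

\begin{defn}[\cite{Joy}]
For an automorphism $\rho$ of a group $G$, we write $(G,\rho)$ for the set $G$ with the quandle operation $x\lhd y=\rho(xy^{-1})y$. Its type is the order of $\rho$.
\end{defn}

\begin{exa}[Extended quandle; see \cite{Eis,No2}]\label{ext}
Let $X$ be connected and let $a\in X$. The formula $\rho_a(g)=e_a^{-1}ge_a$ defines an automorphism of $\Ker(\epsilon_X)$. The quandle $\X=(\Ker(\epsilon_X),\rho_a)$ is the {\it extended quandle}, or {\it universal covering}, of $X$.
\end{exa}

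A tuple is {\it degenerate} if two adjacent entries are equal. For a quandle $Y$ and $n\geq 1$, let $C_n^Q(Y)$ be the free abelian group on $Y^n$ modulo the degenerate tuples, and put $C_0^Q(Y)=0$. The {\it quandle homology} $H_n^Q(Y)$ is the homology with respect to
\begin{align*}
\partial(y_1,\dots,y_n)=\sum_{i=2}^n(-1)^i\bigl(&(y_1,\dots,y_{i-1},y_{i+1},\dots,y_n)\\
&-(y_1\lhd y_i,\dots,y_{i-1}\lhd y_i,y_{i+1},\dots,y_n)\bigr).
\end{align*}

\subsection{The Inoue-Kabaya chain map}\label{IKmap}

Let $Y=(G,\rho)$ be of type $t$. Let $C_*^{\gr}(G)$ be the normalized bar complex, with generators $[g_1|\cdots|g_n]$. The group $\Z$ acts on it through $\rho$, and a subscript $\Z$ denotes coinvariants. Taking coinvariants under $\Z/t$ is exact on $R$-modules, so
\begin{equation}\label{coinv}
H_n\bigl(C_*^{\gr}(G)_{\Z}\bigr)\otimes R\ =\ H_n^{\gr}(G)_{\Z}\otimes R .
\end{equation}

\begin{defn}[{\cite{IK}, \cite[\S 2.2]{No2}}]\label{defPhi}
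Given $(y_1,\dots,y_n)\in Y^n$, put $g_i=y_iy_{i+1}^{-1}$ for $i<n$, and $g_n=y_n$. Define $\Phi_n:C_n^Q(Y)\to C_n^{\gr}(G)_{\Z}$ by
\[ \Phi_n(y_1,\dots,y_n)=t\sum(-1)^{k_1}\,[\rho^{k_1}g_1|\cdots|\rho^{k_n}g_n], \]
where the sum is over the integer sequences with $k_n=0$ and $k_{i-1}-k_i\in\{0,1\}$ for $2\leq i\leq n$.
\end{defn}

In degree three the right side is
\[ t\bigl([g_1|g_2|g_3]-[\rho g_1|g_2|g_3]-[\rho g_1|\rho g_2|g_3]+[\rho^2g_1|\rho g_2|g_3]\bigr). \]
This is the map $\Phi_3$ of \cite{No2}, where it appears as a sum of $t$ translates under $\rho$; these translates agree in the coinvariants. We will see in \S\ref{key} that $\Phi$ commutes with the differentials up to sign, so that it induces maps $(\Phi_n)_*$ in homology.

\subsection{Results on the chain map $\Phi_n$}\label{statements}

Our goal is the following theorem. It is \cite[Theorem 2.11]{No2} with the hypothesis on $H_3^{\gr}(\As(X))$ removed.

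\begin{thm}\label{main}
For any connected quandle $X$ of finite type $t$, the extended quandle $\X$ has type $t$, and its chain map $\widetilde{\Phi}_3$ induces an isomorphism
\[ (\widetilde{\Phi}_3)_*:H_3^Q(\X)\otimes R\lra H_3^{\gr}(\Ker(\epsilon_X))_{\Z}\otimes R . \]
\end{thm}

The same argument is needed in degrees two and three, so we formulate it for every degree.

\begin{thm}\label{hur}
Let $Y=(G,\rho)$ be connected and of finite type $t$, and let $n\geq 2$. If $H_j^{\gr}(G)_{\Z}\otimes R=0$ for $2\leq j<n$, then
\[ (\Phi_n)_*:H_n^Q(Y)\otimes R\lra H_n^{\gr}(G)_{\Z}\otimes R \]
is an isomorphism.
\end{thm}

\begin{rem}
What we offer is the proof, since Theorem \ref{hur} is a special case of \cite[Theorem 4.4]{No5}. Several of our ingredients are also known. The map $S$ of Lemma \ref{lemS} is the formula of \cite{IK} with its auxiliary vertex omitted, and its properties are recorded in \cite[Lemma 3.2]{No5}. The triviality of the action of $\As(Y)$ on homology is standard (cf.\ \cite{EG}), and comparisons of rack homology with the homology of a group acting on the quandle appear in \cite{Cla}. The vanishing \eqref{H2} below is a form of Nosaka's result \cite{No3} that $t$ annihilates $H_2^{\gr}(\As(X))$; we derive it by the familiar device of lifting generators to a central extension. None of these results is assumed in \S\ref{proofs}.
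\end{rem}

\begin{exa}
Let $G=\Z/p$ with $p$ prime, and let $\rho$ be multiplication by a unit $\omega$ of order $t>1$. The positive-degree homology of $G$ consists of the groups $H_{2i-1}^{\gr}(G)=\Z/p$, on which $\rho$ acts by $\omega^i$. By Theorem \ref{hur}, the group $H_j^Q(Y)\otimes R$ is zero for $2\leq j<2t-1$ and is $\Z/p$ for $j=2t-1$. This agrees with the computation in \cite{No1}.
\end{exa}

\section{Proofs of Theorems \ref{main} and \ref{hur}}\label{proofs}

We set up two complexes in \S\ref{two}. In \S\ref{key} we state two lemmas about them and deduce the theorems. The lemmas are proved in \S\ref{lemmas}.

\subsection{Two complexes of projective modules}\label{two}

Let $Y=(G,\rho)$ be connected and of type $t$. Form the semidirect product
\[ \Gamma=\langle\tau\mid\tau^t\rangle\ltimes G,\qquad \tau^{-1}g\tau=\rho(g). \]
It acts transitively on $Y$ by $y\cdot\tau^kg=\rho^k(y)g$, and the stabilizer of $1\in Y$ is $\langle\tau\rangle$. The elements $s_y=y^{-1}\tau y$ satisfy
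\[ x\cdot s_y=x\lhd y,\qquad s_{y\cdot\gamma}=\gamma^{-1}s_y\gamma\qquad(x,y\in Y,\ \gamma\in\Gamma), \]
so $\Gamma$ acts by quandle automorphisms. The subgroup generated by the $s_y$ contains the stabilizer $\langle s_1\rangle$. Hence the connectedness of $Y$ means exactly that the $s_y$ generate $\Gamma$. For an $R\Gamma$-module or complex $M$, we denote its $\Gamma$-coinvariants by $\ov{M}$.

Put $C=C_*^Q(Y)\otimes R$, with the diagonal action of $\Gamma$. Let $E$ be the complex with the same modules $E_n=C_n$ and with the simplicial differential
\[ d(y_1,\dots,y_n)=\sum_{i=1}^n(-1)^i(y_1,\dots,y_{i-1},y_{i+1},\dots,y_n)\qquad(n\geq2). \]
Both complexes start in degree one. The group $\Gamma$ permutes the basis of nondegenerate tuples, and the order of each stabilizer divides $t$. By averaging over the stabilizer, the span of each orbit is a direct summand of $R\Gamma$. Thus {\it the modules $C_n=E_n$ are projective over $R\Gamma$}.

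Write $(c,y)$ for the chain obtained by appending $y$ to each tuple of a chain $c$. For $c$ of degree $n$, separating the last term of each differential gives
\begin{align}
\partial(c,y)&=(\partial c,y)+(-1)^{n+1}c\,(1-s_y) && (n\geq1),\label{recC}\\
d(c,y)&=(dc,y)+(-1)^{n+1}c && (n\geq2).\label{recE}
\end{align}
By \eqref{recC}, {\it $\Gamma$ acts trivially on $H_*(C)$}. By \eqref{recE}, $H_n(E)=0$ for $n\geq2$. Since $Y$ is connected, the sum of coefficients identifies each of $H_1(C)$, $H_1(\ov{C})$ and $H_1(E)$ with $R$.

In particular $E$, with its degrees lowered by one, is a projective resolution of $R$ over $R\Gamma$. The usual passage to non-homogeneous coordinates,
\begin{equation}\label{bar}
(y_1,\dots,y_{n+1})\longmapsto[y_1y_2^{-1}|\cdots|y_ny_{n+1}^{-1}],
\end{equation}
identifies $\ov{E}_{n+1}$ with $C_n^{\gr}(G)_{\Z}\otimes R$, and $d$ with the negative of the bar differential. Together with \eqref{coinv}, this gives
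\begin{equation}\label{target}
H_n^{\gr}(G)_{\Z}\otimes R\ =\ H_{n+1}(\ov{E})\ \cong\ H_n^{\gr}(\Gamma)\otimes R .
\end{equation}

\subsection{Two lemmas and proofs of the theorems}\label{key}

The first lemma expresses $\Phi_n$ through a comparison of $C$ with $E$.

\begin{lem}\label{lemS}
The recursion
\[ S(y)=(y),\qquad S(c,y)=(Sc,y)(1-s_y) \]
defines a $\Gamma$-equivariant chain map $S:C\to E$. The induced map $\ov{C}_n\to\ov{E}_n$ is zero for $n\geq2$. Moreover, for $c\in C_n$, the class of $(Sc,1)$ in $\ov{E}_{n+1}$ is $t^{-1}\Phi_n(c)$.
\end{lem}

For $c\in C_n$ with $n\geq2$, the lemma and \eqref{recE} give $d(Sc,1)=(S\partial c,1)$ in $\ov{E}$. This is the compatibility of $\Phi$ with the differentials announced in \S\ref{IKmap}. The second lemma deals with the coinvariants of $C$.

\begin{lem}\label{lemC}
For $n\geq2$, the module $H_n(\ov{C})$ embeds in the kernel of the natural map $H_{n-1}(C)\to H_{n-1}(\ov{C})$.
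\end{lem}

\begin{proof}[Proof of Theorem \ref{hur}]
We use induction on $n$. The theorem in lower degrees gives $H_j(C)=0$ for $2\leq j<n$. Hence $H_{n-1}(C)\to H_{n-1}(\ov{C})$ is injective: its domain is zero if $n>2$, and it is the identity of $R$ if $n=2$. Lemma \ref{lemC} then yields $H_n(\ov{C})=0$.

Let $K$ be the mapping cone of $S$, that is,
\[ K_m=E_m\oplus C_{m-1},\qquad D(e\oplus c)=(de+Sc)\oplus(-\partial c). \]
The map $S$ is an isomorphism on $H_1$, and $E$ has no other homology. So the long exact sequence of the cone gives $H_1(K)=H_2(K)=0$, and shows that the projection $H_{m+1}(K)\to H_m(C)$ is an isomorphism of $\Gamma$-modules for $m\geq2$. By \eqref{recE}, its inverse for $m=n$ is given on cycles by
\begin{equation}\label{lift}
z\longmapsto(-1)^n(Sz,1)\oplus z .
\end{equation}

It follows that $K$ is exact in degrees $\leq n$. If $Z\subset K_{n+1}$ denotes the module of cycles, we thus have an exact sequence
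\[ 0\lra Z\lra K_{n+1}\lra K_n\lra\cdots\lra K_1\lra0 . \]
It splits over $R\Gamma$ because the $K_m$ are projective, so $\ov{Z}$ is the module of cycles in $\ov{K}_{n+1}$. By right exactness of coinvariants, $H_{n+1}(\ov{K})$ is then the module of coinvariants of $H_{n+1}(K)$. But $\Gamma$ acts trivially on $H_{n+1}(K)\cong H_n(C)$. Therefore the natural map $H_{n+1}(K)\to H_{n+1}(\ov{K})$ is an isomorphism.

Finally, $S$ vanishes on $\ov{C}_n$ and $\ov{C}_{n+1}$ by Lemma \ref{lemS}. We obtain
\[ H_n(C)\ \cong\ H_{n+1}(K)\ \cong\ H_{n+1}(\ov{K})\ =\ H_{n+1}(\ov{E})\oplus H_n(\ov{C})\ =\ H_{n+1}(\ov{E}). \]
By \eqref{lift} and Lemma \ref{lemS}, this isomorphism is $(-1)^nt^{-1}(\Phi_n)_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $G=\Ker(\epsilon_X)$, so that $\As(X)=\langle e_a\rangle\ltimes G$. We check the hypotheses of Theorem \ref{hur} for $Y=\X$ and $n=3$.

By \eqref{conj}, the $e_x$ are all conjugate, and each $e_x^t$ is central because it acts trivially on $X$. Hence $e_x^t=e_a^t$ for all $x$, and $\rho_a^t=\mathrm{id}$. Conversely, if $\rho_a^k=\mathrm{id}$, then $e_a^k$ is central, so the $e_x^k$ all coincide and $x\cdot e_y^k=x\cdot e_x^k=x$. Thus $\X$ has type $t$, and its group $\Gamma$ is
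\begin{equation}\label{pres}
\Gamma=\As(X)/\langle e_a^t\rangle=\langle\,e_x\ (x\in X)\mid e_x^t=1,\ \ e_{x\lhd y}=e_y^{-1}e_xe_y\,\rangle,
\end{equation}
with $\tau=e_a$. Each generator $e_x$ is conjugate to $\tau$, and so equals $s_g$ for some $g\in G$. Hence $\X$ is connected. In view of \eqref{target}, it remains to show that
\begin{equation}\label{H2}
M:=H_2^{\gr}(\Gamma)\otimes R=0 .
\end{equation}

Consider any central extension of $\Gamma$ by $M$. Multiplication by $t$ is bijective on $M$, so each $e_x$ has exactly one lift $\hat e_x$ with $\hat e_x^{\,t}=1$. The element $\hat e_y^{-1}\hat e_x\hat e_y$ is such a lift of $e_{x\lhd y}$, and therefore equals $\hat e_{x\lhd y}$. By \eqref{pres}, the extension splits. Since $H^2_{\gr}(\Gamma;M)$ classifies these extensions, it is zero. By the universal coefficient theorem, its quotient $\Hom(H_2^{\gr}(\Gamma),M)$ is zero too. In particular the map $u\mapsto u\otimes1$, whose image generates $M$ over $R$, is zero. This proves \eqref{H2}.
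\end{proof}

\subsection{Proofs of the two lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{lemS}]
The recursion defines $S$ on all tuples. As $s_y$ fixes $y$, it can also be written
\begin{equation}\label{recS}
S(c,y)=\bigl((Sc)(1-s_y),\,y\bigr).
\end{equation}
So $S$ preserves the last entry, and hence $S(c,y)=(Sc,y)(1-s_y)=0$ when the tuple $c$ ends in $y$. By induction $S$ kills all degenerate tuples, and is defined on $C$. Equivariance follows by induction from $s_{y\cdot\gamma}=\gamma^{-1}s_y\gamma$. The factor $1-s_y$ makes $S$ vanish on coinvariants in degrees $\geq2$.

In degree two we have $dS(x,y)=(x)-(x\lhd y)=S\partial(x,y)$. If $c$ has degree $n\geq2$ and $dSc=S\partial c$, then \eqref{recS}, \eqref{recE} and \eqref{recC} give
\begin{align*}
dS(c,y)&=\bigl((S\partial c)(1-s_y),\,y\bigr)+(-1)^{n+1}(Sc)(1-s_y)\\
&=S\bigl((\partial c,y)+(-1)^{n+1}c\,(1-s_y)\bigr)=S\partial(c,y).
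\end{align*}
Thus $S$ is a chain map.

Unwinding the recursion, we obtain the terms of $(S(y_1,\dots,y_n),1)$ from the tuple $(y_1,\dots,y_n,1)$ as follows. For $i=2,\dots,n$ in turn, either do nothing, or apply $s_{y_i}$ to the first $i$ entries and change the sign. This operation fixes the $i$-th entry $y_i$, and
\[ (x\lhd y_i)(x'\lhd y_i)^{-1}=\rho(xx'^{-1})\qquad(x,x'\in Y). \]
In the coordinates \eqref{bar}, it therefore applies $\rho$ to the first $i-1$ letters and leaves the others unchanged. Summing over all choices gives the sum in Definition \ref{defPhi}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
The subcomplex $C^\tau$ of $\tau$-invariant chains is a direct summand of $C$, by averaging over $\langle\tau\rangle$. Let $A_n\subset C_n^\tau$ consist of the invariant combinations of tuples ending in $1$. For $n\geq2$, the map
\[ J:C_{n-1}^\tau\lra A_n,\qquad J(c)=(c,1), \]
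is onto, again by averaging. Its kernel is $A_{n-1}$, because appending $1$ to a nondegenerate tuple makes it degenerate exactly when it already ends in $1$. Since $s_1=\tau$, formula \eqref{recC} gives $\partial(c,1)=(\partial c,1)$ for invariant $c$. In particular $A$ is a subcomplex of $C^\tau$, with $\partial A_2=0$.

Each $\Gamma$-orbit of nondegenerate tuples contains exactly one $\langle\tau\rangle$-orbit of tuples ending in $1$. The sums over these $\langle\tau\rangle$-orbits form a basis of $A$, and their sizes are units in $R$. So the projection $C^\tau\to\ov{C}$ restricts to an isomorphism $A\cong\ov{C}$. Writing $B$ for the kernel of this projection, we have $C^\tau=A\oplus B$ as complexes.

Now $J$ restricts to isomorphisms $B_{n-1}\cong A_n$ for $n\geq2$, compatible with the differentials. Hence
\[ H_n(\ov{C})\ \cong\ H_n(A)\ \cong\ H_{n-1}(B)\qquad(n\geq2). \]
Since $B$ is a direct summand of $C$ and maps to zero in $\ov{C}$, the last module embeds in the kernel of $H_{n-1}(C)\to H_{n-1}(\ov{C})$.
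\end{proof}

\begin{thebibliography}{CJKLS}

\bibitem[Bro]{Bro}
K. S. Brown, {\it Cohomology of Groups}, Graduate Texts in Mathematics {\bf 87}, Springer-Verlag, New York, 1982.

\bibitem[CJKLS]{CJKLS}
J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford, M. Saito, {\it Quandle cohomology and state-sum invariants of knotted curves and surfaces}, Trans. Amer. Math. Soc. {\bf 355} (2003) 3947--3989.

\bibitem[Cla]{Cla}
F. J.-B. J. Clauwens, {\it The algebra of rack and quandle cohomology}, arXiv:1004.4423.

\bibitem[Eis]{Eis}
M. Eisermann, {\it Quandle coverings and their Galois correspondence}, arXiv:math/0612459.

\bibitem[EG]{EG}
P. Etingof, M. Gra\~na, {\it On rack cohomology}, J. Pure Appl. Algebra {\bf 177} (2003) 49--59.

\bibitem[IK]{IK}
A. Inoue, Y. Kabaya, {\it Quandle homology and complex volume}, arXiv:1012.2923.

\bibitem[Joy]{Joy}
D. Joyce, {\it A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra {\bf 23} (1982) 37--65.

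\bibitem[Kab]{Kab}
Y. Kabaya, {\it Cyclic branched coverings of knots and quandle homology}, Pacific J. Math. {\bf 259} (2012) 315--347.

\bibitem[No1]{No1}
T. Nosaka, {\it On quandle homology groups of Alexander quandles of prime order}, Trans. Amer. Math. Soc. {\bf 365} (2013) 3413--3436.

\bibitem[No2]{No2}
T. Nosaka, {\it On third homologies of groups and of quandles via the Dijkgraaf-Witten invariant and Inoue-Kabaya map}, arXiv:1210.6540.

\bibitem[No3]{No3}
T. Nosaka, {\it Homotopical interpretation of link invariants from finite quandles}, arXiv:1210.6528.

\bibitem[No4]{No4}
T. Nosaka, {\it Loop space models and integral homology of connected quandles}, arXiv:2610.38066.

\bibitem[No5]{No5}
T. Nosaka, {\it Loop space models for quandle cohomology operations and Inoue--Kabaya map}, arXiv:2611.40204.

\end{thebibliography}

\end{document}
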